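\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Property (T) via commuting translations]{Property (T) for groups acting on affine buildings via commuting translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oppenheim's theorem that a unimodular group acting geometrically on a thick affine building of dimension at least two has property (T). The proof uses commutation relations between averaging operators and needs no spectral information about links.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \textit{geometric} action of a locally compact group on a simplicial complex is a proper cocompact one: the stabilizers of simplices are compact and open, and there are finitely many orbits of simplices.

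This note gives a new proof of the following theorem of Oppenheim:

\begin{theorem}\cite[Theorem 1.1]{Opp}
\label{main thm}
A locally compact, unimodular group $G$ that acts geometrically on a thick affine building $X$ of dimension $n \geq 2$ has property (T).
\end{theorem}

As in \cite{Opp}, affine buildings are simplicial complexes, so their Weyl groups are irreducible.

For the buildings of algebraic groups over local fields the theorem goes back to Kazhdan \cite{Kazhdan}, and for type $\widetilde{A}_2$ see \cite{CMS, Zuk, BS}. Exotic buildings of types $\widetilde{C}_2$ and $\widetilde{G}_2$ were covered only under a lower bound on the thickness (see \cite{OppAve}), until that bound was removed in \cite{Opp}. The proof there has three ingredients: Kassabov's theorem on angles between subspaces \cite{Kassabov}, a bound on these angles by eigenvalues of links \cite{OppZukB}, and the positive definiteness of the resulting cosine matrix \cite{GRO}, which rests on the spectra of finite generalized polygons \cite{FH}.

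Our proof uses none of these ingredients. Let $A_w$ be the operator that averages a function on the chambers over the chambers at Weyl distance $w$, and let $s$ be a simple reflection. Since $n \geq 2$, some translation $t \neq 1$ is parallel to the wall of $s$. Then $A_t$ commutes with $A_s$, so it preserves the space of functions that have mean zero around every panel of type $s$. On the other hand, $s$ occurs in every word for $t$, and by thickness this makes $A_t$ a strict contraction on that space. The operators of dominant translations commute, so these contractions can be combined into one averaging operator whose powers converge in norm, and property (T) follows. The argument is specific to affine buildings, and does not recover the criterion of \cite{Opp} for general partite complexes.

The space of equivariant maps and the maps $\phi_x$ in Section \ref{criterion sec} are taken from \cite{OppZukB, Opp}. The commutation relations are the simplest cases of Bernstein's relations in the affine Hecke algebra \cite{Lusztig}, and the use of singular translations is a classical device in higher rank (see for instance \cite{BFGM}). Proving property (T) through norm convergence of averaging operators is the strategy of Lafforgue \cite{Lafforgue}. Lemma \ref{contraction lemma} adapts a standard estimate for products of projections \cite{Halperin}. It is close to an observation of Caprace and Thom \cite[Section 2]{CT}, who show for Weyl-transitive groups that if $A_w$ has norm one, then the parabolic subgroup determined by the letters of $w$ has almost invariant vectors. They take property (T) as an input and deduce the Howe--Moore property.

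\section{Preliminaries}

\subsection{Affine Weyl groups}

We recall the standard description of the Weyl group $W$ of $X$ (see \cite[Ch.~VI, \S 2]{Bourbaki} and \cite[Ch.~4]{Humphreys}). There is a reduced irreducible root system with simple roots $\alpha_1,\dots,\alpha_n$, highest root $\theta$ and coroot lattice $\Lambda$, such that $W$ is generated by the reflections in the \textit{walls} $\langle \alpha, \cdot \rangle = m$, where $\alpha$ is a root and $m \in \mathbb{Z}$. The Coxeter generators are the reflections $s_i$ in the walls $\langle \alpha_i, \cdot \rangle = 0$ for $1 \leq i \leq n$, and the reflection $s_0$ in the wall $\langle \theta, \cdot \rangle = 1$. These $n+1$ walls bound a simplex $\triangle$. The length $\ell(w)$ is the number of walls separating $\triangle$ from $w \triangle$, and $\ell(s_i w) = \ell(w)+1$ if the wall of $s_i$ is not among them.

The group $W$ contains the translation by every $\lambda \in \Lambda$. If $\lambda$ is \textit{dominant}, i.e., $\langle \alpha_i, \lambda \rangle \geq 0$ for $1 \leq i \leq n$, then counting walls shows that this translation has length $\sum_{\alpha > 0} \langle \alpha, \lambda \rangle$. The coroot $\theta^\vee$ is dominant.

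\begin{lemma}
\label{translations lemma}
If $n \geq 2$, there are $t_0,\dots,t_n \in W$ such that:
\begin{enumerate}
\item For all $i,j$, $t_i t_j = t_j t_i$ and $\ell(t_i t_j) = \ell(t_i) + \ell(t_j)$.
\item For $1 \leq i \leq n$, $s_i t_i = t_i s_i$, $\ell(s_i t_i) = \ell(t_i)+1$, and $s_i$ occurs in every word for $t_i$.
\item $t_0 = s_0 u$, where $u \in \langle s_1,\dots,s_n \rangle$ and $\ell(t_0) = \ell(u)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_0 = \theta^\vee$. For $1 \leq i \leq n$, let $\lambda_i \in \Lambda$ be a non-zero dominant vector orthogonal to $\alpha_i$. Since $n \geq 2$, we can take a multiple of a fundamental coweight other than the $i$-th one. Let $t_i$ be the translation by $\lambda_i$. Then (1) holds because the length formula is linear in $\lambda$.

For $i \geq 1$, the translation $t_i$ is parallel to the wall of $s_i$, which gives the two equalities in (2). The generators other than $s_i$ fix a common vertex of $\triangle$, while $t_i$ fixes no point, so every word for $t_i$ contains $s_i$.

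Last, $t_0 = s_0 u$, where $u \in \langle s_1,\dots,s_n \rangle$ is the reflection in $\theta^\perp$. Both $\triangle$ and $u \triangle$ contain the origin, which is not on the wall of $s_0$, so this wall does not separate them.
\end{proof}

\subsection{Averaging operators on buildings}

Let $X$ be a thick affine building of dimension $n \geq 2$ in which every panel (codimension-one simplex) lies in finitely many chambers, and let $X(n)$ be its set of chambers. Every chamber has one \textit{$i$-panel} for each generator $s_i$, and two distinct chambers are \textit{$i$-adjacent} if they have the same $i$-panel. We will use two basic facts (see \cite[Ch.~3]{Ronan} and \cite[Section 2]{Parkinson}):
\begin{enumerate}
\item All $i$-panels lie in the same number $q_i+1$ of chambers, and $q_i \geq 2$. This holds in any thick building in which all the products $s_i s_j$ have finite order.
\item Given a chamber $\sigma$ and a reduced word $w = s_{i_1} \cdots s_{i_l}$, the galleries of type $(i_1,\dots,i_l)$ starting at $\sigma$ are in bijection, via their endpoints, with the chambers at Weyl distance $w$ from $\sigma$.
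\end{enumerate}

For a map $\phi$ from $X(n)$ to a complex vector space, define $A_i \phi (\sigma)$ to be the mean of $\phi$ over the $q_i$ chambers that are $i$-adjacent to $\sigma$. For a reduced word $w = s_{i_1} \cdots s_{i_l}$, define $A_w = A_{i_1} \cdots A_{i_l}$. By the facts above, $A_w \phi (\sigma)$ is the mean of $\phi$ over the chambers at Weyl distance $w$ from $\sigma$. Thus $A_w$ does not depend on the reduced word, and
\begin{equation}
\label{product eq}
A_v A_w = A_{vw} \quad \text{whenever } \ell(vw) = \ell(v) + \ell(w).
\end{equation}

We also define $Q_i \phi (\sigma)$ to be $\phi(\sigma)$ minus the mean of $\phi$ over all the $q_i+1$ chambers that contain the $i$-panel of $\sigma$. Then
\begin{equation}
\label{A and Q eq}
I - A_i = \left(1 + \frac{1}{q_i} \right) Q_i .
\end{equation}

\section{Property (T) criterion in terms of averaging operators}
\label{criterion sec}

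Let $X$ and $G$ be as in Theorem \ref{main thm}. The type-preserving elements of $G$ form an open subgroup of finite index, which is again unimodular and acts geometrically. If this subgroup has property (T), then so does $G$ \cite[Theorem 1.7.1]{BHV}. We therefore assume from now on that $G$ preserves types.

Write $G_\tau$ for the stabilizer of a simplex $\tau$ and $\mu$ for a Haar measure on $G$. If $\tau$ is a panel, then two chambers containing $\tau$ are in the same $G$-orbit exactly when they are in the same $G_\tau$-orbit, and the $G_\tau$-orbit of such a chamber $\sigma$ has $\mu(G_\tau) / \mu(G_\sigma)$ elements. In particular, $\tau$ lies in finitely many chambers, so the operators $A_i$ and $Q_i$ are defined.

Fix a finite set $D$ of representatives of the $G$-orbits in $X(n)$. Given a continuous unitary representation $\pi$ of $G$ on a Hilbert space $(\mathcal{H}, \vert \cdot \vert)$, let $C(\pi)$ be the Hilbert space of equivariant maps $\phi : X(n) \rightarrow \mathcal{H}$ with the norm
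$$\Vert \phi \Vert^2 = \sum_{\sigma \in D} \frac{\vert \phi (\sigma) \vert^2}{\mu (G_\sigma)} .$$
The operators $A_i$ and $Q_i$ preserve $C(\pi)$, and all operator norms below are taken on this space.

\begin{lemma}
\label{projection lemma}
Each $Q_i$ is an orthogonal projection on $C(\pi)$, and $A_i$ acts as $1$ on its kernel and as $-1/q_i$ on its image. In particular, $\Vert A_i \Vert \leq 1$.
\end{lemma}

\begin{proof}
By unimodularity, $\vert \phi(\sigma) \vert^2 / \mu(G_\sigma)$ depends only on the orbit of $\sigma$. Let $D_i$ be a set of representatives of the $G$-orbits of $i$-panels. The count of orbits above gives
$$\Vert \phi \Vert^2 = \sum_{\tau \in D_i} \frac{1}{\mu (G_\tau)} \sum_{\sigma \in X(n),\, \sigma \supset \tau} \vert \phi (\sigma) \vert^2 .$$
Subtracting the mean is an orthogonal projection with respect to each inner sum, so $Q_i$ is an orthogonal projection. The rest follows from \eqref{A and Q eq}.
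\end{proof}

Since $I - A_{i_1} \cdots A_{i_l} = \sum_{j=1}^l A_{i_1} \cdots A_{i_{j-1}} (I - A_{i_j})$, it follows that for all $i_1,\dots,i_l$ and every $\phi \in C(\pi)$,
\begin{equation}
\label{telescope eq}
\Vert (I - A_{i_1} \cdots A_{i_l}) \phi \Vert \leq 2 \sum_{j=1}^l \Vert Q_{i_j} \phi \Vert .
\end{equation}

This leads to the following criterion:

\begin{theorem}
\label{criterion thm}
Let $T = A_{i_1} \cdots A_{i_l}$. Assume that $\sum_{k \geq 0} \Vert Q_i T^k \Vert < \infty$ for every $\pi$ and every $0 \leq i \leq n$. Then $G$ has property (T).
\end{theorem}

\begin{proof}
Let $\pi$ have no non-zero invariant vectors. We need to show that it does not have almost invariant vectors.

By \eqref{telescope eq}, $\sum_k \Vert (I - T) T^k \Vert < \infty$, so $T^k$ converges in norm to an operator $T_\infty$, and $Q_i T_\infty = 0$ for every $i$. A map in the image of $T_\infty$ thus takes equal values on adjacent chambers. Hence it is constant, and by equivariance its value is an invariant vector. Therefore $T_\infty = 0$, and we can fix $k$ such that $\Vert T^k \Vert < \frac{1}{2}$.

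Let $F$ be the finite set of chambers at gallery distance at most $kl$ from $D$, and let $K$ be the compact set $\lbrace g \in G : g.D \cap F \neq \emptyset \rbrace$. Suppose that $x \in \mathcal{H}$ is a unit vector with $\vert \pi(g) x - x \vert \leq \frac{1}{3}$ for every $g \in K$. Define $\phi_x \in C(\pi)$ by
$$\phi_x (g.\sigma) = \frac{1}{\mu (G_\sigma)} \int_{g G_\sigma} \pi (h) x \, d\mu (h), \qquad g \in G, \ \sigma \in D .$$
If $g.\sigma \in F$, then $g G_\sigma \subseteq K$, so the values of $\phi_x$ on $F$ lie within $\frac{1}{3}$ of $x$. The values of $T^k \phi_x$ on $D$ are convex combinations of these. Thus, for every $\sigma \in D$,
$$\vert T^k \phi_x (\sigma) \vert \geq \frac{2}{3} \geq \frac{1}{2} \vert \phi_x (\sigma) \vert > 0 ,$$
which contradicts $\Vert T^k \Vert < \frac{1}{2}$.
\end{proof}

\section{Property (T) from commuting translations}

To verify the criterion, we need one estimate:

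\begin{lemma}
\label{contraction lemma}
If $s_i$ occurs in a reduced word for $w$, then $\Vert A_w Q_i \Vert^2 \leq 1 - \frac{1}{3 \ell(w)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{projection lemma} and since $q_j \geq 2$, for every $j$ and every $\psi \in C(\pi)$,
\begin{equation}
\label{loss eq}
\Vert \psi - A_j \psi \Vert^2 = \frac{q_j+1}{q_j-1} \left( \Vert \psi \Vert^2 - \Vert A_j \psi \Vert^2 \right) \leq 3 \left( \Vert \psi \Vert^2 - \Vert A_j \psi \Vert^2 \right).
\end{equation}
Let $l = \ell(w)$, let $\phi$ be in the image of $Q_i$, and let $\phi = \phi_0, \phi_1, \dots, \phi_l = A_w \phi$ be obtained by applying the factors of $A_w$ one at a time. For some $m$ we have $\phi_m = A_i \phi_{m-1}$, and then $\Vert Q_i \phi_{m-1} \Vert \leq \Vert \phi_{m-1} - \phi_m \Vert$ by \eqref{A and Q eq}. Hence
$$\Vert \phi \Vert = \Vert Q_i \phi \Vert \leq \Vert \phi - \phi_{m-1} \Vert + \Vert Q_i \phi_{m-1} \Vert \leq \sum_{k=1}^l \Vert \phi_{k-1} - \phi_k \Vert .$$
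By the Cauchy--Schwarz inequality and \eqref{loss eq},
\[
\Vert \phi \Vert^2 \leq 3 l \sum_{k=1}^l \left( \Vert \phi_{k-1} \Vert^2 - \Vert \phi_k \Vert^2 \right) = 3 l \left( \Vert \phi \Vert^2 - \Vert A_w \phi \Vert^2 \right). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $t_0,\dots,t_n$ and $u$ be as in Lemma \ref{translations lemma}, and set $T_i = A_{t_i}$. By \eqref{product eq}, the operators $T_0,\dots,T_n$ commute with each other, $T_i$ commutes with $A_i$ for $i \geq 1$, and $T_0 = A_0 A_u$. All of these operators have norm at most $1$. We will show that Theorem \ref{criterion thm} applies to $T = T_0 T_1 \cdots T_n$.

Let $1 \leq i \leq n$. By \eqref{A and Q eq}, $T_i$ commutes with the projection $Q_i$. Thus, for $k \geq 1$,
$$\Vert Q_i T^k \Vert \leq \Vert Q_i T_i^k \Vert = \Vert (T_i Q_i)^k \Vert \leq \Vert T_i Q_i \Vert^k .$$
This is summable, because $\Vert T_i Q_i \Vert < 1$ by Lemma \ref{translations lemma}(2) and Lemma \ref{contraction lemma}.

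It remains to treat $i=0$. A reduced word for $u$ involves only $s_1,\dots,s_n$, so by \eqref{telescope eq} and the previous case, the numbers $\varepsilon_k = \Vert (I - A_u) T^k \Vert$ are summable. Since $T^{k+1} = A_0 A_u T^k T_1 \cdots T_n$ and $Q_0 A_0 = - \frac{1}{q_0} Q_0$,
$$\Vert Q_0 T^{k+1} \Vert \leq \frac{1}{2} \Vert Q_0 A_u T^k \Vert \leq \frac{1}{2} \Vert Q_0 T^k \Vert + \frac{1}{2} \varepsilon_k .$$
Summing over $0 \leq k < N$ and rearranging gives
$$\sum_{k=0}^N \Vert Q_0 T^k \Vert \leq 2 + \sum_{k=0}^\infty \varepsilon_k$$
for every $N$. By Theorem \ref{criterion thm}, $G$ has property (T).
\end{proof}

\end{document}
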